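\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\D}{\,\mathrm{d}}
\newcommand{\1}{\mathbf{1}}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}

\title{A short proof for covariance models\\ based on normal scale mixtures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Schlather (\textit{Bernoulli} \textbf{16} (2010) 780--797) extended Gneiting's
space-time covariance functions to a class that is built from a normal scale
mixture and a cross variogram or a cross covariance function. Its validity has
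been proved by Fourier transformation and Schoenberg's theorem. Here, each
member of the class is written as the mean overlap of two normal densities with
randomly displaced centres, so that its quadratic forms are integrals of
squares. The only tool is the addition rule for independent normal vectors. The
same calculation gives an explicit random field and the multivariate version of
the class.
\end{abstract}

\section{Introduction}

A formula can serve as a space-time covariance model only after it has been
shown to be positive definite. For this reason, much of the modelling literature
relies on a few general constructions. A widely used one is due to
\citet{gneiting02}. Theorem~5 of \citet{schlather10}, restated below as
Theorem~\ref{thm:main}, generalizes it to matrix-valued, non-stationary scales.

The proofs of this theorem that we know of work in the frequency domain.
\citet{schlather10} first shows that $\exp(-\omega^\top G(x,y)\,\omega)$ is
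positive definite for each frequency $\omega$, where $G$ is the matrix-valued
function that defines the model. This is a form of the theorem of
\citet{schoenberg38}, and rests on Schur's product theorem and the exponential
series. He then applies a Bochner-type criterion and restricts a random field in
a higher dimension to a graph. \citet[Theorem~2.4]{mo21} obtain a more general
result by a more direct route, which combines the Gaussian Fourier integral,
Schoenberg's theorem and Schur's theorem. For scales that are multiples of the
identity matrix, \citet{aell20} and \citet{ds21} give constructive proofs by
means of cosine waves with Gaussian phases.

The proof below needs no Fourier transform and none of the theorems of Bochner,
Schoenberg and Schur. It consists of one identity between covariance matrices
and two applications of the rule that covariance matrices add when independent
normal vectors are added.

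The underlying devices have been used before. Overlap integrals of normal
densities are the basis of the non-stationary models of \citet{hsk99} and
\citet{ps06}. Averaging over a random displacement goes back at least to
\citet{ci88}; see Example~9 in \citet{schlather10} and \citet{ma25} for normal
displacements. The closest work is \citet[Theorem~3.1 and
Proposition~4.1]{alegria26}, who combines the two devices to construct models on
linear networks. In our notation, he treats the scalar case $m=1$ with
$H\equiv0$ and with the resistance metric as variogram. What we add is the
observation that the whole of Schlather's class has such a representation. This
includes the case in which a cross covariance function is \emph{subtracted} from
the scale matrix, see Equation~(\ref{eq:key}).

Section~\ref{sec:background} fixes the terminology and recalls the addition
rule. The proof is given in Section~\ref{sec:gneiting}.
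Sections~\ref{sec:random} and~\ref{sec:multivariate} contain two by-products,
an explicit random field and the multivariate models.

\section{Background: Cross variograms and normal densities}
\label{sec:background}

We keep the conventions of \citet{schlather10}. A real matrix $S$ is
\emph{positive definite} if it is symmetric and $v^\top Sv\ge0$ for all $v$. It
is \emph{strictly positive definite} if it is also invertible. Its determinant
is denoted by $|S|$. A symmetric real function $C$ is a covariance function if
and only if $\sum_{p,q}c_pc_qC(x_p,x_q)\ge0$ for all finite families of points
$x_p$ and real numbers $c_p$.

The \emph{cross covariance function} and the \emph{cross variogram} of a zero
mean, second order, $m$-variate random field $Z$ are
\[
\EE\, Z(x)\overline{Z(y)}^\top
\qquad\text{and}\qquad
\tfrac12\,\EE\bigl(Z(x)-Z(y)\bigr)\overline{\bigl(Z(x)-Z(y)\bigr)}^\top ,
\]
respectively. If one of them is real-valued, it also belongs to a real, zero
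mean Gaussian field, namely the one whose cross covariance function is the sum
of those of $\operatorname{Re}Z$ and $\operatorname{Im}Z$. We write $\Var X$ for
the covariance matrix of a random vector $X$.

For a strictly positive definite $S\in\RR^{m\times m}$, let
\[
n_S(u)=(2\pi)^{-m/2}|S|^{-1/2}\exp\bigl(-\tfrac12u^\top S^{-1}u\bigr),
\qquad u\in\RR^m .
\]
The addition rule will be used in the following form.

\begin{lemma}\label{lemma:add}
Let $S,T\in\RR^{m\times m}$ be strictly positive definite and let
$X\sim\N(0,\Sigma)$, where $\Sigma$ may be singular. Then, for all
$b,c\in\RR^m$,
\begin{align}
\EE\, n_S(b-X)&=n_{S+\Sigma}(b),\label{eq:add}\\
\int_{\RR^m} n_S(u-b)\,n_T(u-c)\D u&=n_{S+T}(b-c).\label{eq:overlap}
\end{align}
\end{lemma}

\begin{proof}
Let $Y\sim\N(0,S)$ be independent of $X$. As functions of $b$, both sides of
(\ref{eq:add}) are continuous densities of $X+Y\sim\N(0,S+\Sigma)$, so they
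agree everywhere. Since $n_S$ is even, (\ref{eq:overlap}) is (\ref{eq:add}) with
$\Sigma=T$ and with $b-c$ in place of $b$.
\end{proof}

\section{The generalized Gneiting class}
\label{sec:gneiting}

A function $\varphi\colon[0,\infty)\to\RR$ is a \emph{normal scale mixture} if
\[
\varphi(r)=\int_{[0,\infty)}\exp(-ar^2)\D F(a),\qquad r\ge0,
\]
for a non-negative measure $F$. The total mass of $F$ is $\varphi(0)$ and hence
finite.

\begin{thm}[\citealp{schlather10}, Theorem~5]\label{thm:main}
Let $\varphi$ be a normal scale mixture, $H\colon\RR^d\to\RR^m$ any function and
$M\in\RR^{m\times m}$ a positive definite matrix. Let
$G\colon\RR^{2d}\to\RR^{m\times m}$ be such that $G$ is a cross variogram or
$-G$ is a cross covariance function. If $A(x,y)=M+G(x,y)$ is strictly positive
definite for all $x,y\in\RR^d$, then
\begin{equation}\label{eq:main}
C(x,y)=
\frac{\varphi\bigl([(H(x)-H(y))^\top A(x,y)^{-1}(H(x)-H(y))]^{1/2}\bigr)}
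{\sqrt{|A(x,y)|}}
\end{equation}
is a covariance function in $\RR^d$.
\end{thm}

\begin{proof}
Let $W$ be a real, zero mean Gaussian field with cross variogram $G$ or with
cross covariance function $-G$, respectively. In both cases,
\[
\Var\bigl(W(x)-W(y)\bigr)=2G(x,y)-G(x,x)-G(y,y).
\]
For a cross variogram this is the definition, as $G(x,x)=0$. For a cross
covariance function, expand the left-hand side and note that $G(x,y)=A(x,y)-M$
is a symmetric matrix. With the strictly positive definite matrices
$S_x=A(x,x)$, we therefore have
\begin{equation}\label{eq:key}
S_x+S_y+\Var\bigl(W(x)-W(y)\bigr)=2A(x,y).
\end{equation}
Attach to each point $x$ the randomly centred normal density
\[
f_x(a,u)=n_{S_x}\bigl(u-2\sqrt a\,H(x)-W(x)\bigr),\qquad a\ge0,\ u\in\RR^m,
\]
and put $h=H(x)-H(y)$. By (\ref{eq:overlap}), and then by (\ref{eq:add}) and
(\ref{eq:key}),
\begin{align*}
\EE\int_{\RR^m}f_x(a,u)f_y(a,u)\D u
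&=\EE\, n_{S_x+S_y}\bigl(2\sqrt a\,h+W(x)-W(y)\bigr)\\
&=n_{2A(x,y)}\bigl(2\sqrt a\,h\bigr)
=\frac{\exp\bigl(-a\,h^\top A(x,y)^{-1}h\bigr)}{(4\pi)^{m/2}\sqrt{|A(x,y)|}} .
\end{align*}
Integration with respect to $F$ gives
\begin{equation}\label{eq:gram}
C(x,y)=(4\pi)^{m/2}\int_{[0,\infty)}\EE\int_{\RR^m}
f_x(a,u)f_y(a,u)\D u\D F(a),
\end{equation}
where the integrand is non-negative and the integral is finite. Hence $C$ is
symmetric and, for all $x_1,\dots,x_n\in\RR^d$ and $c_1,\dots,c_n\in\RR$,
\[
\sum_{p,q=1}^n c_pc_q\,C(x_p,x_q)
=(4\pi)^{m/2}\int_{[0,\infty)}\EE\int_{\RR^m}
\Bigl(\sum_{p=1}^n c_pf_{x_p}(a,u)\Bigr)^{2}\D u\D F(a)\ \ge\ 0 .\qedhere
\]
\end{proof}

\begin{remark}
The field $W$ enters only through the normal vector $(W(x_1),\dots,W(x_n))$, so
no regularity of $G$ or $H$ is needed. Nor does the addition rule conceal a
Fourier argument. A zero mean normal vector is a linear image $B\xi$ of a
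standard normal vector $\xi$, and a sum of independent such vectors is again of
this form. If its covariance matrix $T=BB^\top$ is invertible, then $T^{-1/2}B$
has orthonormal rows. By the rotation invariance of $\xi$, the vector
$T^{-1/2}B\xi$ is standard normal, that is, $B\xi$ has density $n_T$.
\end{remark}

\begin{remark}
\citet{mo21} require of the scale only that the scalar kernels
$\omega^\top A(x,y)\,\omega$ be conditionally negative definite, and they admit
more general lags than $H(x)-H(y)$. Our proof covers Theorem~\ref{thm:main} in
full, but we make no claim about these further extensions.
\end{remark}

\section{Model constructions based on displaced kernels}
\label{sec:random}

The derivation of (\ref{eq:gram}) uses only Equation~(\ref{eq:key}). We may
therefore take (\ref{eq:key}) as the definition of $A$, on an arbitrary index
set. This leads to a random field of the type considered by
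\citet[Section~4.2]{schlather10} and \citet[Proposition~4.1]{alegria26}. After
multiplication by a constant, we may assume that $F$ is a probability measure,
the case $\varphi\equiv0$ being trivial.

\begin{proposition}\label{prop:field}
Let $I$ be a set and $H\colon I\to\RR^m$. Let $S_x\in\RR^{m\times m}$, $x\in I$,
be strictly positive definite, let $W$ be a real, zero mean, $m$-variate
Gaussian field on $I$, and define $A$ by (\ref{eq:key}). Let $V$ have
distribution $F$, let $U$ have a strictly positive density $g$ on $\RR^m$, and
let $\varepsilon$ be uniform on $\{-1,1\}$. If $W$, $V$, $U$ and $\varepsilon$
are independent, then
\[
Y(x)=\varepsilon\,(4\pi)^{m/4}\,
\frac{n_{S_x}\bigl(U-2\sqrt V\,H(x)-W(x)\bigr)}{\sqrt{g(U)}},\qquad x\in I,
\]
has zero mean and covariance function (\ref{eq:main}).
\end{proposition}

\begin{proof}
The density $g$ cancels in $\EE\,Y(x)Y(y)$, which thus equals the right-hand
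side of (\ref{eq:gram}). In particular, $Y(x)$ is square integrable, and its
mean vanishes because of the factor $\varepsilon$.
\end{proof}

\begin{example}
Let $x=(s,t)\in\RR^m\times\RR$, $H(x)=s$, and let $S_x$ be the identity matrix
$\1_{m\times m}$. If the components of $W$ are independent temporal processes
with variogram $\gamma$, we obtain the extended Gneiting model
\citep{gneiting02,zp11},
\[
C(h,u)=(1+\gamma(u))^{-m/2}\,\varphi\bigl(\|h\|/\sqrt{1+\gamma(u)}\bigr),
\]
where $h$ and $u$ are the spatial and the temporal lag. If instead
$H(x)=s-t\mu$ and $W(x)=t\eta$ with $\eta\sim\N(0,2D)$, then
$A=\1_{m\times m}+u^2D$. This is the Cox--Isham type model in Example~9 of
\citet{schlather10}.
\end{example}

\begin{example}
For $W\equiv0$ we have $A(x,y)=(S_x+S_y)/2$, which gives the models of
\citet{ps06} and \citet{stein05}. \citet[Remark~10]{schlather10} obtains them
by modifying his proof.
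\end{example}

\section{Multivariate models}
\label{sec:multivariate}

A multivariate model is a univariate model on a larger index set, so
Theorem~17 of \citet{schlather10} follows as well. Denote by
$\underline B=(B+B^\top)/2$ the symmetric part of a real square matrix $B$.

\begin{thm}\label{thm:multi}
Let $\varphi$ be a normal scale mixture, $G\colon\RR^{2d}\to\RR^{l\times l}$ a
cross covariance function, $B_1,\dots,B_m\in\RR^{l\times d}$, and
$M\in\RR^{d\times d}$ positive definite. If all the matrices
$A_{jk}(x,y)=M-\underline{B_j^\top G(x,y)B_k}$ are strictly positive definite,
then
\[
C_{jk}(x,y)=
\frac{\varphi\bigl([(x-y)^\top A_{jk}(x,y)^{-1}(x-y)]^{1/2}\bigr)}
{\sqrt{|A_{jk}(x,y)|}},\qquad x,y\in\RR^d,\ j,k=1,\dots,m,
\]
defines a cross covariance function in $\RR^d$.
\end{thm}

\begin{proof}
Let $Z$ be a real, zero mean Gaussian field with cross covariance function $G$.
On $I=\RR^d\times\{1,\dots,m\}$ put $H(x,j)=x$, $S_{(x,j)}=A_{jj}(x,x)$ and
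$W(x,j)=B_j^\top Z(x)$. Then
\[
\Var\bigl(W(x,j)-W(y,k)\bigr)
=B_j^\top G(x,x)B_j+B_k^\top G(y,y)B_k-2\,\underline{B_j^\top G(x,y)B_k}.
\]
Adding $S_{(x,j)}+S_{(y,k)}$ gives $2A_{jk}(x,y)$, which is (\ref{eq:key}).
Proposition~\ref{prop:field}, applied in dimension $d$, yields a field $Y$ on
$I$, and $(Y(x,1),\dots,Y(x,m))$ has cross covariance function $(C_{jk})_{j,k}$.
\end{proof}

\begin{thebibliography}{99}

\bibitem[Alegr\'ia(2026)]{alegria26}
Alegr\'ia, A. (2026). Non-stationary covariance functions for spatial data on
linear networks. arXiv:2602.15328.

\bibitem[Allard et~al.(2020)]{aell20}
Allard, D., Emery, X., Lacaux, C. and Lantu\'ejoul, C. (2020). Simulating
space-time random fields with nonseparable Gneiting-type covariance functions.
\textit{Stat. Comput.} \textbf{30} 1479--1495.

\bibitem[Cox and Isham(1988)]{ci88}
Cox, D.R. and Isham, V. (1988). A simple spatial-temporal model of rainfall.
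\textit{Proc. Roy. Soc. London Ser. A} \textbf{415} 317--328.

\bibitem[D\"orr and Schlather(2021)]{ds21}
D\"orr, C. and Schlather, M. (2021). Characterization theorems for
pseudo-variograms. arXiv:2112.02595.

\bibitem[Gneiting(2002)]{gneiting02}
Gneiting, T. (2002). Nonseparable, stationary covariance functions for
space-time data. \textit{J. Amer. Statist. Assoc.} \textbf{97} 590--600.

\bibitem[Higdon et~al.(1999)]{hsk99}
Higdon, D., Swall, J. and Kern, J. (1999). Non-stationary spatial modeling. In
\textit{Bayesian Statistics 6} 761--768. Oxford Univ. Press.

\bibitem[Ma(2025)]{ma25}
Ma, P. (2025). Asymmetric space-time covariance functions via hierarchical
mixtures. arXiv:2511.07959.

\bibitem[Menegatto and Oliveira(2021)]{mo21}
Menegatto, V.A. and Oliveira, C.P. (2021). Matrix valued positive definite
kernels related to the generalized Aitken's integral for Gaussians.
arXiv:2106.14064.

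\bibitem[Paciorek and Schervish(2006)]{ps06}
Paciorek, C.J. and Schervish, M.J. (2006). Spatial modelling using a new class
of nonstationary covariance functions. \textit{Environmetrics} \textbf{17}
483--506.

\bibitem[Schlather(2010)]{schlather10}
Schlather, M. (2010). Some covariance models based on normal scale mixtures.
\textit{Bernoulli} \textbf{16} 780--797. arXiv:1102.5228.

\bibitem[Schoenberg(1938)]{schoenberg38}
Schoenberg, I.J. (1938). Metric spaces and positive definite functions.
\textit{Trans. Amer. Math. Soc.} \textbf{44} 522--536.

\bibitem[Stein(2005)]{stein05}
Stein, M.L. (2005). Nonstationary spatial covariance functions. Technical
report, Univ. Chicago.

\bibitem[Zastavnyi and Porcu(2011)]{zp11}
Zastavnyi, V.P. and Porcu, E. (2011). Characterization theorems for the
Gneiting class of space-time covariances. \textit{Bernoulli} \textbf{17}
456--465.

\end{thebibliography}

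\end{document}
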